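\documentclass{elsart}

\usepackage{amsmath,amssymb}
\newcommand{\dv}{\mathop{\mathrm{div}}}
\newcommand{\cu}{\mathop{\mathrm{curl}}}
\newcommand{\tr}{\mathop{\mathrm{tr}}}

\begin{document}

\begin{frontmatter}

\title{Testing the Inverse-Square Law in Space by Ranging Alone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the mutual distances of $N\ge5$ freely falling spacecraft determine the Laplacian of the gravitational potential, with no rotation sensor, navigation or model of the sources. For a generic formation of size $d$ the error is of order $d^{\lfloor\sqrt{3N-4}\rfloor-2}$. This order is optimal, and perfect knowledge of the trajectories would save at most two spacecraft.
\end{abstract}

\end{frontmatter}

\section{Introduction}

General Relativity (GR) reduces, for weak fields and slow motion, to a potential $U$ that obeys Laplace's equation outside matter. Many attempts to unify gravity with the other interactions, or to explain dark energy, introduce light fields that spoil this property. A Yukawa correction to the solar potential, for instance, gives
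\begin{equation}
U=\frac{GM_\odot}{r}\left(1+\alpha e^{-r/\lambda}\right),\qquad
\nabla^2U=\frac{\alpha GM_\odot}{\lambda^2r}\,e^{-r/\lambda}.
\end{equation}
No distant body, catalogued or not, contributes to $\nabla^2U$. Its local measurement is therefore a particularly clean search for a new force.

Bertolami, de Matos, Grenouilleau, Minster and Volonte \cite{source} singled out an intermediate range interaction as one of two questions deserving a space experiment. They advocated a dedicated deep space probe, and mentioned laser ranging and formation flying as possible tools. The Pioneer anomaly that motivated them has since been attributed to thermal recoil \cite{thermal}, but the wider question remains open.

The most developed concept for measuring $\nabla^2U$ is the Gravity Probe and Dark Energy Detection Mission (GDEM), analysed by Toth \cite{Toth1,Toth2} and by Turyshev, Chiow and Yu \cite{TCY}. Four drag-free spacecraft, about $1000$ km apart, would form a tetrahedron in heliocentric orbit and aim at $10^{-24}\,\mathrm{s}^{-2}$. A related four-probe network, supported by independent navigation, is considered in Ref.~\cite{Tsai}. The studies of the tetrahedron meet three difficulties:

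\begin{itemize}
\item Its six ranges do not reveal its rotation, whose inertial forces imitate the signal. Sagnac interferometers are added for this reason. Toth estimates that his treatment of rotation leaves an error of about $3\times10^{-23}\,\mathrm{s}^{-2}$ at $1$ AU.

\item Its finite size produces a false signal of order $10^{-19}$ to $10^{-18}\,\mathrm{s}^{-2}$. This is subtracted using a model of the solar field and the position of the Sun.

\item On the orbits simulated in Ref.~\cite{Toth2} its volume collapses at certain epochs, and the measurement then fails.
\end{itemize}

In this paper we show that a larger formation can dispense with both the Sagnac measurement and the model, and we find exactly how many spacecraft each order of accuracy requires. Five, seven and ten spacecraft give errors of order $d$, $d^2$ and $d^3$. We also exhibit formations that never degenerate, on any Keplerian conic.

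Several ingredients are familiar. Reading curvature from a cloud of test bodies is the idea of the gravitational compass \cite{compass}, where vector accelerations are taken as known. Least-squares estimation of gradients is standard in multi-spacecraft plasma physics \cite{DeKeyser}. Motion has been described through Gram matrices of distances in celestial mechanics \cite{AC} and in signal processing \cite{KEDM}. To our knowledge, the range-only measurement and the sharp count given below are new.

\section{Testing Laplace's Equation with a Free-Flying Formation}

\subsection{The Formation and Its Accuracy}

Label the spacecraft $0,1,\dots,n$, with $N=n+1$, and use a non-rotating frame centred on spacecraft $0$. Passing to this frame subtracts a term linear in $x$ from the potential and leaves its Laplacian unchanged. Thus
\begin{equation}
\ddot x_i=\nabla U(t,x_i)+a_i,\qquad \nabla U(t,0)=0,
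\end{equation}
where the continuous disturbances $a_i$ obey $|a_i|\le a$. The potential is defined on a fixed ball and a compact time interval $I$ containing $0$, and all its spatial derivatives are continuous in $(t,x)$. It is otherwise arbitrary, and unknown to the experimenter. We call its Hessian at the origin $T(t)$, and wish to measure
\[
\sigma(t)=\tr T(t)=\nabla^2U(t,0).
\]
The only data are the ranges $r_{ij}(t)=|x_i-x_j|$, with errors of norm at most $\nu$ in $C^2(I)$.

We fix the units, let $d\le1$, and take $x_i(0)=d\,p_i$ and $\dot x_i(0)=d\,q_i$. As $d$ and $a/d$ tend to zero, the scaled positions $z_i=x_i/d$ converge in $C^2(I)$ to the solutions of
\begin{equation}\label{jacobi}
\ddot\xi_i=T\xi_i,\qquad \xi_i(0)=p_i,\quad\dot\xi_i(0)=q_i .
\end{equation}
A property is \emph{generic} if it holds outside the zero set of a nonzero polynomial in $(p,q)$. For an integer $\ell\ge2$ define
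\begin{equation}\label{eta}
\eta=M\,d^{\,\ell-1}+\kappa\,d+\frac{a+\nu}{d}.
\end{equation}
Here $M$ bounds the derivatives of $U$ of order $\ell+1$, and $\kappa$ bounds the derivatives of $\nabla^2U$ of orders $1,\dots,\ell-2$ at the origin. Notice that $\kappa$ vanishes for Newtonian gravity in vacuum. In the presence of a new force, $\kappa d$ only reflects the variation of the signal across the formation.

\medskip\noindent\textbf{Theorem 1.} \emph{Let $N\ge4$ and $\ell=\lfloor\sqrt{3N-4}\rfloor-1$. For any $U$, generic $(p,q)$, every sufficiently short interval $I$, and sufficiently small $d$ and $(a+\nu)/d$, the following statements hold.}

\emph{1. If $N\ge5$, an estimate $\hat\sigma$ computed from the ranges alone satisfies $\sup_I|\hat\sigma-\sigma|\le C\eta$, with $C$ independent of $d$, $a$ and $\nu$.}

\emph{2. Let $a=\nu=0$ and let $c>0$ be small. There are a potential $U'$ and a formation falling freely in it, with exactly the same ranges, such that}
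\[
|\sigma'(0)-\sigma(0)|\ge c\,d^{\,\ell-1}/C .
\]
\emph{Each spatial derivative of $U'-U$ is $O(c)$, uniformly in $d$. If $U$ is harmonic, then $\nabla^2U'$ is constant in space.}

\emph{3. Statement 2 also holds with identical trajectories, rather than merely identical ranges, if $\ell$ is replaced by $\lfloor\sqrt{3N}\rfloor-1$.}

\medskip
Any estimate returns the same value for $U$ and $U'$, so it misses one of them by at least half the difference. Statements 1 and 2 therefore fix the optimal order of the worst-case error, among potentials with $\kappa=0$ and bounded derivatives, to be
\begin{equation}\label{order}
d^{\,m(N)},\qquad m(N)=\lfloor\sqrt{3N-4}\rfloor-2 .
\end{equation}
Since $m(4)=0$, ranges are indeed insufficient for a tetrahedron, as stated in Ref.~\cite{Toth1}. Since $m(N+2)\ge\lfloor\sqrt{3N}\rfloor-2$, Statement 3 shows that two more spacecraft match the order attainable with perfect gyroscopes and perfect navigation.

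We prove Statement 1 in the next two subsections, and the others in Section \ref{limits}.

\subsection{Detection of Rotation through the Coriolis Acceleration}

Let $V_\ell$ be spanned by the nine linear vector fields and by the gradients of the homogeneous harmonic polynomials of degrees $3,\dots,\ell$. Then
\[
\dim V_\ell=9+\sum_{k=3}^{\ell}(2k+1)=(\ell+1)^2 .
\]
The space is invariant under orthogonal maps, and each of its members has constant divergence and constant curl.

For a configuration $y=(y_1,\dots,y_n)$, let $E_y:V_\ell\to\mathbb R^{3n}$ be evaluation at the points $y_i$. When $E_y$ is injective, let $P_y$ be its least-squares left inverse and put $Q_y=1-E_yP_y$. Thus $P_y$ fits a field to a list of accelerations, and $Q_y$ gives the residual. Cross products with a list are taken entry by entry.

The ranges give the Gram matrix $\Gamma_{ij}=(r_{0i}^2+r_{0j}^2-r_{ij}^2)/2d^2$. If the data are noisy, we retain only its three largest eigenvalues. A \emph{realization} is a $C^2$ motion $y(t)$ with this Gram matrix. Any two realizations differ by an orthogonal matrix depending on time. The estimate is defined as follows:

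\begin{quote}
Among the realizations whose fitted field $P_y\ddot y$ has zero curl at all times, choose one that minimizes $\int_I|Q_y\ddot y|^2dt$. Set $\hat\sigma=\dv P_y\ddot y$.
\end{quote}

This depends on the ranges only, and it reduces to a linear problem. Start from any realization $y$. Up to an irrelevant constant orthogonal matrix, every other one is $Ry$, where $\dot R=R\Omega$, $R(0)=1$ and $\Omega x=\omega\times x$. Its accelerations are given by
\begin{equation}\label{rot}
R^{-1}\frac{d^2}{dt^2}(Ry)=\ddot y+2\omega\times\dot y+\dot\omega\times y+\omega\times(\omega\times y).
\end{equation}
The last two terms are values of linear fields, which the fit reproduces exactly. The first of them has curl $2\dot\omega$ and zero divergence. The second has zero curl and divergence $-2|\omega|^2$. The prescription becomes
\begin{align}
&\dot\omega=-\tfrac12\cu P_y(\ddot y+2\omega\times\dot y),\label{ode}\\
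&\int_I|Q_y(\ddot y+2\omega\times\dot y)|^2\,dt\quad\text{is minimal},\label{ls}\\
&\hat\sigma=\dv P_y(\ddot y+2\omega\times\dot y)-2|\omega|^2 .\label{est}
\end{align}
Equation (\ref{ode}) is linear and leaves only the three numbers $\omega(0)$ free. These are fixed by (\ref{ls}), through the part of the Coriolis acceleration that no field in $V_\ell$ can imitate.

Define the matrices $F$ and $K$ along a motion $y$ by
\[
F\omega=-\cu P_y(\omega\times\dot y),\qquad K\omega=Q_y(\omega\times\dot y).
\]
We call a solution $\xi$ of (\ref{jacobi}) \emph{$\ell$-regular} on $I$ if two conditions hold:

\begin{itemize}
\item[(R1)] At all times the spacecraft are distinct and $E_\xi$ is injective.
\item[(R2)] Along $\xi$, the only solution of $\dot\omega=F\omega$, $K\omega=0$ is $\omega=0$.
\end{itemize}

The equations in (R2) say precisely that, at each time,
\begin{equation}\label{hom}
2\omega\times\dot\xi_i+\dot\omega\times\xi_i=v(\xi_i)\quad\text{for some curl-free }v\in V_\ell .
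\end{equation}
If $\Phi$ is the fundamental matrix of $F$, then (R2) is equivalent to positive definiteness of
\[
\mathcal G=\int_I(K\Phi)^{\mathsf T}K\Phi\,dt .
\]
Regularity therefore survives small changes of $T$ and small deployment errors.

\medskip\noindent\textbf{Proposition 1.} \emph{If $\xi$ is $\ell$-regular on a compact interval $I$, of any length, then $\sup_I|\hat\sigma-\sigma|\le C\eta$ for sufficiently small $d$ and $(a+\nu)/d$.}

\medskip\noindent\emph{Proof.} We may start from whichever realization is convenient. Let $Z$ be the $3\times n$ matrix with columns $z_i$, which has rank three by (R1). Take the columns of
\[
Y=(Z\Gamma Z^{\mathsf T})^{-1/2}Z\Gamma .
\]
Writing $\Gamma=A^{\mathsf T}A$ with $A$ of size $3\times n$ shows that $Y^{\mathsf T}Y=\Gamma$. Moreover $Y=Z$ when $\Gamma=Z^{\mathsf T}Z$. Both this formula and the truncation to three eigenvalues are smooth near the exact data, so $\|y-z\|_{C^2}\le C\nu/d$.

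Each Taylor term $U_k$ of degree $3\le k\le\ell$ is the sum of a harmonic polynomial and a polynomial depending linearly on $\nabla^2U_k$. The latter contributes at most $C\kappa d^{k-2}$ to $\ddot z_i$. The Taylor remainder contributes at most $CMd^{\ell-1}$. Hence
\[
\ddot y_i=v(t,y_i)+s_i,\qquad v\in V_\ell,\quad\cu v=0,\quad\dv v=\sigma,\quad|s|\le C\eta .
\]
Equation (\ref{ode}) now reads $\dot\omega=F\omega-\frac12\cu P_ys$, and the residual in (\ref{ls}) is $Q_ys+2K\omega$.

Write $\omega=\omega_*+\Phi b$, where $\omega_*$ is the solution vanishing at $t=0$. Then $\omega_*=O(\eta)$, and the residual is $2K\Phi b+O(\eta)$. As $y$ is close to $\xi$ in $C^1$, the maps $P_y$ and $\mathcal G^{-1}$ are uniformly bounded. The minimizing $b$ is thus $O(\eta)$, and so is $\omega$. Finally, (\ref{est}) gives
\[
\hat\sigma-\sigma=\dv P_y(s+2\omega\times\dot y)-2|\omega|^2=O(\eta).\qquad\square
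\]

\subsection{Counting the Spacecraft}

It remains to show that a generic formation is regular as soon as $3n>(\ell+1)^2$. Counting unknowns is not enough, since interpolation of derivatives at generic points can be singular even when the dimensions match. The Alexander--Hirschowitz theorem \cite{AH} lists such exceptions for ordinary polynomials. For the harmonic problem needed here there are none.

\medskip\noindent\textbf{Lemma 1.} \emph{Let $\ell\ge2$ and $n\ge3$. At $n$ generic points, evaluation has rank $\min\{3n,(\ell+1)^2\}$ on $V_\ell$. It has rank $\min\{3n,(\ell+1)^2-4\}$ on the gradients of harmonic polynomials of degrees $2,\dots,\ell$.}

\medskip\noindent\emph{Proof.} We may use complex coefficients. Consider the solid harmonics
\[
h_{km}=r^kf_{km}(\theta)e^{im\phi},\qquad f_{km}=\sin^{|m|}\!\theta\;P_k^{(|m|)}(\cos\theta),
\]
where $P_k^{(j)}$ is the $j$th derivative of the Legendre polynomial. Order them lexicographically by their \emph{weight} $(k,m)$, starting at $k=2$.

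We first show that any three consecutive harmonics have a Jacobian that is not identically zero. Suppose they have the same degree and indices $m-1,m,m+1$. Up to nonzero factors, the rows of the Jacobian in the variables $(\ln r,\phi,\theta)$ are $(kf_{kj},\,ijf_{kj},\,f_{kj}')$. Since $|m|<k$, the middle function $f_{km}$ has a zero in $(0,\pi)$. At that zero the determinant equals
\[
\pm2ik\,f'_{km}\,f_{k,m-1}\,f_{k,m+1}.
\]
By Rolle's theorem, all zeros of $P_k$ and of its nonconstant derivatives are simple. Consecutive derivatives thus have no common zero, and none of the three factors vanishes.

If the triple straddles two degrees, write $w=x^1+ix^2$. Up to constants the triple is
\[
(x^3w^{k-1},\,w^k,\,\bar w^{k+1})\qquad\text{or}\qquad(w^k,\,\bar w^{k+1},\,x^3\bar w^k).
\]
In both cases the Jacobian in $(w,\bar w,x^3)$ is a nonzero monomial.

Now form two lists of vector fields. The first consists of a basis of the linear fields, followed by the $\nabla h_{km}$ with $k\ge3$. The second consists of the $\nabla h_{km}$ with $k\ge2$. Say that a field $v$ has weight $(k,m)$ if it is homogeneous of degree $k-1$ and $v(R_\phi x)=e^{im\phi}R_\phi v(x)$ for rotations about the third axis. The gradient $\nabla h_{km}$ has weight $(k,m)$, and the linear basis can be chosen with weights $(2,m)$. The determinant of three such fields is a polynomial whose degree and azimuthal number are fixed by the sum of their weights. Nonzero determinants with different sums are linearly independent.

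We claim that the first $3n$ fields of either list give an invertible evaluation matrix at some $n$ points. The induction starts from three independent vectors for the first list, and from $n=0$ for the second. Given $n$ such points, let $v_1,v_2,v_3$ be the next three fields. Let $g_j$ be the combination of the preceding fields that agrees with $v_j$ at those points. Adding a point $x$ multiplies the determinant by
\[
\det(v_1-g_1,\,v_2-g_2,\,v_3-g_3)(x).
\]
In its expansion, $\det(v_1,v_2,v_3)$ is nonzero and all other terms have strictly smaller total weight. The polynomial is therefore nonzero at some real $x$, which proves the claim.

Invertibility at one configuration implies invertibility at generic ones. The two spaces in the lemma are initial segments of the two lists, so their ranks are as stated. $\square$

\medskip\noindent\textbf{Lemma 2.} \emph{If $\ell\ge2$ and $3n>(\ell+1)^2$, then for any $T$ a generic formation is $\ell$-regular on every sufficiently short interval containing $0$.}

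\medskip\noindent\emph{Proof.} Condition (R1) follows from Lemma 1 and continuity. For (R2), it suffices that the equations
\begin{equation}\label{jet}
K\omega=0,\qquad(\dot K+KF)\,\omega=0
\end{equation}
at $t=0$ force $\omega=0$. Their coefficients are rational in $p$ and polynomial in $q$. The matrix $K$ is linear in $q$. The matrix $\dot K+KF$ is a term quadratic in $q$ plus the term $\omega\mapsto Q_p(\omega\times T(0)p)$. Any minor that is nonzero for $T=0$ is therefore the leading part in $q$ of the corresponding minor for general $T$. So we need only one example with $T=0$.

Take $p$ generic, and define $J_tb=Q_{\xi(t)}(0,\dots,0,b)$ for $b\in\mathbb R^3$. The kernel of $J_0$ consists of the values at $p_n$ of the fields in $V_\ell$ that vanish at $p_1,\dots,p_{n-1}$. By Lemma 1, its dimension is at most $\max\{0,(\ell+1)^2-3(n-1)\}$. This number is less than $3$. It is not $2$, because no square equals $2$ modulo $3$. Hence we can choose $u\ne0$ such that $J_0$ is injective on $u^\perp$.

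Choose a matrix $B$ with $Bu\times u\neq0$, and consider the motion
\[
\xi_i=(1+tB)p_i\quad(i<n),\qquad\xi_n=(1+tB)p_n+tu .
\]
Its velocities are those of the linear field $B(1+tB)^{-1}x$, except that the last spacecraft has the extra velocity $u_t=(1+tB)^{-1}u$. Consequently
\[
K\omega=J_t(\omega\times u_t).
\]
The first equation in (\ref{jet}) gives $\omega=\beta u$ for some number $\beta$. For this vector, at $t=0$,
\[
F\omega=-\cu(\omega\times Bx)=B\omega-(\tr B)\,\omega,\qquad\dot u_0=-Bu .
\]
The second equation becomes $2\beta J_0(Bu\times u)=0$, and so $\beta=0$. $\square$

\medskip
The integer $\ell$ in Theorem 1 is the largest with $3n>(\ell+1)^2$. Proposition 1 and Lemma 2 thus prove Statement 1.

If $T$ is analytic in time, as on a Keplerian orbit, the determinants used above vanish at only finitely many epochs of a finite mission. Statement 1 then holds on every closed arc avoiding those epochs.

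\section{Investigating the Limits and the Design of the Experiment}

Two questions arise at this point.

1. Could a different analysis, or additional instruments, achieve a higher order with the same spacecraft?

2. Is there a concrete formation that remains regular throughout its orbit?

We take them in turn.

\subsection{A Better Method with the Same Spacecraft?}\label{limits}

\noindent\emph{Proof of Statement 2.} Put $L=\ell+1$. The definition of $\ell$ gives $3n\le(L+1)^2$. By Lemma 1, there is a fixed subspace of $V_L$, of dimension $3n$ and containing the linear fields, on which evaluation at generic points is bijective. Denote the inverse by $S_p$.

For a fixed unit vector $b$, let $\gamma=\dv S_p(2b\times q)$. This rational function equals $-4$ when $q_i=b\times p_i$, so it is generically nonzero.

Let $\varepsilon=c\,d^{L-2}$. On a short interval, solve
\[
\dot\omega=-\cu S_z(\omega\times\dot z),\qquad\omega(0)=\varepsilon b,
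\]
and define
\[
v(t,x)=S_z(2\omega\times\dot z)(x)+\dot\omega\times x+\omega\times(\omega\times x).
\]
This field belongs to $V_L$ and has zero curl. Hence $v=\nabla\psi$, where $\psi$ is a polynomial with terms of degrees $2,\dots,L$, coefficients $O(\varepsilon)$ and constant Laplacian. With $\dot R=R\Omega$ and $R(0)=1$, set
\begin{equation}\label{alt}
x_i'=Rx_i,\qquad U'(t,x)=U(t,R^{-1}x)+d^2\psi(t,R^{-1}x/d).
\end{equation}
By (\ref{rot}),
\[
\ddot x_i'=R\,[\nabla U(t,x_i)+d\,v(t,z_i)]=\nabla U'(t,x_i').
\]
The rotated formation therefore falls freely in $U'$, and it has the same ranges.

We have $R=1+O(\varepsilon)$. The term of degree $k$ in $d^2\psi(t,x/d)$ has coefficients $O(\varepsilon d^{2-k})=O(cd^{L-k})$. This gives the bounds on $U'-U$. Finally,
\[
\nabla^2U'(t,x)=(\nabla^2U)(t,R^{-1}x)+\dv v,\qquad
\sigma'(0)-\sigma(0)=\gamma\varepsilon-2\varepsilon^2 ,
\]
which proves the remaining assertions for small $c$. $\square$

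\medskip\noindent\emph{Proof of Statement 3.} Now put $L=\lfloor\sqrt{3N}\rfloor$, so that $3n\le(L+1)^2-4$. By the second part of Lemma 1, on a short interval there is a harmonic polynomial $h(t,\cdot)$ with $\nabla h(t,z_i)=z_i$ for all $i$. It has terms of degrees $2,\dots,L$ and bounded continuous coefficients. With $\varepsilon=c\,d^{L-2}$, let
\[
U'=U+\varepsilon\left[\tfrac12|x|^2-d^2h(t,x/d)\right].
\]
The added force vanishes on every trajectory, including that of spacecraft $0$. The added polynomial has coefficients $O(c)$, while $\nabla^2U'=\nabla^2U+3\varepsilon$. $\square$

\medskip
These limits concern generic formations and unknown, time-dependent fields. They do not exclude a gain from specially tuned configurations, or from a trusted model of the sources.

\subsection{Testing the Inverse-Square Law along an Entire Orbit}

Consider first five spacecraft, and let $X$ be the $3\times4$ matrix of the $\xi_i$, assumed to have rank three. The matrix $\Gamma=X^{\mathsf T}X$ then has a single null direction $\chi(t)$.

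\medskip\noindent\textbf{Lemma 3.} \emph{If the vectors $\chi(t)$, $t\in I$, span at least three dimensions, then (R2) holds for $\ell=2$.}

\medskip\noindent\emph{Proof.} For $\ell=2$, Eq.~(\ref{hom}) reads $2\Omega\dot X+\dot\Omega X=HX$ with $H$ symmetric. Multiply by $X^{\mathsf T}$ and take the antisymmetric part. The result says that $X^{\mathsf T}\Omega X$ is constant. This antisymmetric matrix annihilates every $\chi(t)$, so its rank is at most one and it must vanish. Hence $\Omega=0$. $\square$

\medskip
In this case the limit $d\to0$ has a closed form. As $T$ is symmetric, the matrix $W=X^{\mathsf T}\dot X-\dot X^{\mathsf T}X$ is constant. This is the classical conservation of vorticity in free fall \cite{HE}. From $X\chi=0$ we obtain
\begin{equation}\label{W}
W\chi(t)=\dot\Gamma(t)\,\chi(t).
\end{equation}
By the rank argument just used, this determines $W$ from ranges and range rates at three suitable epochs.

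Let $\Gamma^+$ be the pseudoinverse of $\Gamma$. The identities $2X^{\mathsf T}\dot X=\dot\Gamma+W$, $X\Gamma^+X^{\mathsf T}=1$ and $\ddot\Gamma=2\dot X^{\mathsf T}\dot X+2X^{\mathsf T}TX$ give
\begin{equation}\label{closed}
\sigma=\tfrac12\tr(\Gamma^+\ddot\Gamma)-\tfrac14\tr\left[\Gamma^+(\dot\Gamma-W)\,\Gamma^+(\dot\Gamma+W)\right].
\end{equation}
This is Raychaudhuri's equation, with the vorticity supplied by (\ref{W}). Geodesic deviation in a parallel frame has the form (\ref{jacobi}) with symmetric $T$. Equations (\ref{W}) and (\ref{closed}) therefore hold also in GR, where they measure $-R_{\mu\nu}u^\mu u^\nu$ along the central geodesic.

Now let spacecraft $0$ follow a Keplerian conic with eccentricity $e\ge0$, nonzero angular momentum, radius $r$ and true anomaly $f$. Put $\rho=1+e\cos f$. The radial, along-track and normal components $(A_1,A_2,A_3)$ of $\xi/r$ obey the Tschauner--Hempel equations \cite{TH},
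\[
A_1''-2A_2'=3A_1/\rho,\qquad A_2''+2A_1'=0,\qquad A_3''+A_3=0,
\]
where primes denote $d/df$. Substitution verifies the four solutions
\begin{equation}\label{design}
\begin{aligned}
\xi_1&=r\,(0,\;1,\;0),\\
\xi_2&=r\,(\rho\sin f,\;(1+\rho)\cos f,\;-\cos f),\\
\xi_3&=r\,(\rho\cos f,\;-(1+\rho)\sin f,\;\sin f),\\
\xi_4&=r\,(0,\;-1,\;\cos f).
\end{aligned}
\end{equation}
The phasing of $\xi_2$ and $\xi_3$ follows the eccentricity--inclination separation used for collision avoidance \cite{DM}. Tetrahedra of constant volume about circular orbits were constructed in Ref.~\cite{MS}.

\medskip\noindent\textbf{Theorem 2.} \emph{Let $\ell\ge2$. Place spacecraft at $\xi_4$ and at the points $j_1\xi_1+j_2\xi_2+j_3\xi_3$, where the $j_k$ are nonnegative integers with sum at most $\ell-1$. This formation of $\binom{\ell+2}{3}+1$ spacecraft is $\ell$-regular on every compact arc of every such conic. Its ranges thus determine $\sigma$ along the whole arc with error $O(\eta)$.}

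\medskip\noindent\emph{Proof.} The matrix $X_0=(\xi_1,\xi_2,\xi_3)$ has determinant $-r^3\rho$, which never vanishes. The integer points $(j_1,j_2,j_3)$ determine any polynomial of degree at most $\ell-1$, by Newton's interpolation formula. So do their images under $X_0$, and therefore $E_\xi$ is injective at all times.

One checks that $\xi_4=X_0k$, where
\[
k=\left((1+\rho)\cos f-1,\;-\cos^2f,\;\sin f\cos f\right).
\]
The second component is nonnegative only when $\cos f=0$, and the first is then $-1$. Hence $\xi_4$ never meets another spacecraft, and (R1) holds.

Suppose that $\omega$ and $v$ satisfy (\ref{hom}). On the lattice, the left side is the linear field $2\omega\times(\dot X_0X_0^{-1}x)+\dot\omega\times x$. By injectivity, $v$ equals this field. Thus $\omega$ satisfies (\ref{hom}) with $\ell=2$ for the five spacecraft $0,\xi_1,\dots,\xi_4$. Their null vector is $\chi=(k,-1)$. The last two components of $k$ run round a circle, so no arc of $k$ lies on a line. The vectors $\chi$ therefore span at least three dimensions, and Lemma 3 gives $\omega=0$. $\square$

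\subsection{Orders of Magnitude}

In the solar field, an error of order $d^m$ has the natural scale $(GM_\odot/r^3)(d/r)^m$. The table gives this scale for $r=1$ AU and $d=1000$ km, together with the number of spacecraft required.

\begin{center}
\begin{tabular}{lcccc}
\hline
Order $m$ & 1 & 2 & 3 & 4\\
\hline
Least generic $N$, ranges only & 5 & 7 & 10 & 14\\
Lower bound on $N$, trajectories known & 4 & 6 & 9 & 12\\
$N$ in Theorem 2 & 5 & 11 & 21 & 36\\
Scale ($\mathrm{s}^{-2}$) & $3\times10^{-19}$ & $2\times10^{-24}$ & $1\times10^{-29}$ & $8\times10^{-35}$\\
\hline
\end{tabular}
\end{center}

The first lower bound expresses the fact that three spacecraft are always coplanar. A generic tetrahedron cannot improve on the first column without a model of the field, however good its Sagnac interferometers are. Ten spacecraft, with ranging alone, bring the scale five orders of magnitude below the GDEM target.

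A higher order also permits longer baselines, which dilute instrumental noise. For $\kappa=0$, optimizing (\ref{eta}) over $d$ gives an error $O\big((a+\nu)^{m/(m+1)}\big)$, compared with the square root obtained at first order.

The entries in the last row are scales and do not constitute a mission error budget. We have not evaluated the constant $C$, which depends on the shape of the formation and on the observing time. At finite $d$ our treatment is Newtonian and uses simultaneous distances, so light-time and relativistic corrections would have to be applied to real data. Non-gravitational accelerations enter through $a/d$, as they do for the tetrahedron.

\section{Conclusion}

Tests of Laplace's equation by spacecraft formations have so far relied on a separate measurement of rotation and on a model of the nonlinear solar tide. From five spacecraft onwards, the ranges themselves contain the rotation. Further spacecraft remove the higher Newtonian multipoles without any knowledge of their sources, at the optimal rate (\ref{order}).

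The search for an intermediate range force advocated in Ref.~\cite{source} can thus be carried out, in principle, with drag-free test masses and laser ranging alone. The explicit formations of Theorem 2 allow this on bound orbits and on escape trajectories alike. Finding the formations of seven or ten spacecraft with the smallest noise amplification is the natural next step.

\appendix
\section{Nomenclature List}

\noindent
AU: Astronomical Unit
\\GDEM: Gravity Probe and Dark Energy Detection Mission
\\GR: General Relativity
\\$d$: size of the formation
\\$N=n+1$: number of spacecraft
\\$T$: gravity gradient tensor
\\$\sigma$: trace of $T$
\\$\Gamma$: Gram matrix of the scaled relative positions
\\$V_\ell$: linear fields and harmonic gradients fitted to the accelerations

\end{document}
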